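\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\tw}[1]{{}^{T}\!{#1}}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
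\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
Let a finite \(p\)-group act faithfully on a smooth, projective, connected variety \(X\) of dimension \(n>0\), over a field containing a primitive \(p\)-th root of unity.
Haution proved that the group embeds in \(\GL_{p^cn}\) if some Chern number of \(X\) is not divisible by \(p^{c+1}\).
We show that only a part of the dimension contributes.
If a monomial \(v_{h_1}\cdots v_{h_c}\ell\) occurs in the cobordism class of \(X\), where the \(v_h\) are the Brown--Peterson generators and \(\ell\) is a monomial of degree \(\rho\) in the other generators, then the group has a faithful representation of dimension \(\max\{p^c\rho,\,p^{c-1}(\rho+p^{\max h_i})\}\).

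This bound is attained by every projective space, and for every choice of \(h_1,\dots,h_c\) once \(\rho\) is a large power of \(p\).
We deduce the exact order of growth of the optimal bound for varieties whose class lies outside a given Landweber ideal.
We also find the optimal bound for varieties whose class is not divisible by a given power of \(p\).
\end{abstract}

\title{Essential \(p\)-dimension and cobordism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let \(k\) be a field of characteristic not \(p\), and let a finite \(p\)-group \(G\) act on a smooth, projective, connected \(k\)-variety \(X\) of dimension \(n>0\).
Haution proved that \(G\) acts through a subgroup of \(\GL_n(k(\zeta_p))\) when \(X\) has a Chern number prime to \(p\) \cite[Theorem~1]{Hau}.
For geometrically connected \(X\) with a Chern number not divisible by \(p^{c+1}\), he obtained a subgroup of \(\GL_{p^cn}(k(\zeta_p))\) \cite[Theorem~4]{Hau}.

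We sharpen these results by using the cobordism class \([X]\), and not only the gcd of the Chern numbers.
This class lies in the \(p\)-local Lazard ring
\[
\Ll=\Zp[v_1,v_2,\dots][\ell_i \mid i+1 \text{ not a power of } p],\qquad \deg v_h=p^h-1,\quad \deg \ell_i=i,
\]
where the \(v_h\) are Hazewinkel's generators.
Set \(v_0=p\).
When the coefficient of a monomial \(M\) in \(x\in\Ll\) has \(p\)-adic valuation \(a<\infty\), we say that \(v_0^aM\) \emph{occurs} in \(x\).

\begin{thm}[see (\ref{th:main})]
\label{A}
Assume that \(v_{h_1}\cdots v_{h_c}\ell\) occurs in \([X]\), where \(h_1,\dots,h_c\ge0\) and \(\ell\) is a monomial of degree \(\rho\) in the \(\ell_i\).
Let \(h=\max\{0,h_1,\dots,h_c\}\).
Then \(G\) acts on \(X\) through a subgroup of \(\GL_N(k(\zeta_p))\), where
\[
N=\max\{\,p^c\rho,\ p^{c-1}(\rho+p^h)\,\}.
\]
\end{thm}

A Chern number of \(X\) is not divisible by \(p^{c+1}\) precisely when some monomial with at most \(c\) factors \(v_{h_i}\) occurs in \([X]\).
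Since \(\rho=n-\sum(p^{h_i}-1)\), we always have \(N\le p^cn\), so Theorem~\ref{A} contains both of Haution's theorems.
The inequality is strict as soon as some \(h_i\) is positive, unless \((p,n)=(2,1)\).

For example, if \(n=p^h-1\) and \([X]\) is indecomposable modulo \(p\), then \(N=n+1\), in place of \(pn\).
If \(v_1^c\) occurs in \([X]\), then \(N=p^c\), and the factor \(n\) disappears altogether.
Neither term of the maximum can be lowered in general:

\begin{thm}[see (\ref{prop:Pn}) and (\ref{th:sharp})]
\label{B}
The bound of Theorem~\ref{A} is attained in the following cases:
\begin{enumerate}[label=(\roman*)]
\item by \(X=\Pp^n_{\Cx}\), for every \(n\) and \(p\), with a suitable monomial and group;
\item for all \(h_1,\dots,h_c\) and \(\rho=p^e\) with \(e\ge p^h\), by a suitable action over \(k=\Qq(\zeta_p)\).
When all \(h_i\) are positive, one may also take \(k=\Cx\).
\end{enumerate}
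\end{thm}

The threshold for \(\rho\) in (ii) does not depend on \(c\), and this has the following consequence.
Consider the Landweber ideals \(I_h=(v_0,\dots,v_{h-1})\), for \(h\ge1\).
The hypothesis of \cite[Theorem~1]{Hau} says that \([X]\) lies in none of them.
We determine, up to a constant factor, what can be said when it avoids just one.

\begin{thm}[see (\ref{cor:Landweber}) and (\ref{cor:growth})]
\label{C}
Let \(h\ge1\) and \(q=p^h-1\).
If \([X]\notin I_h\), then \(G\) acts through a subgroup of \(\GL_N(k(\zeta_p))\) with \(N=q\,p^{\lfloor n/q\rfloor}\).
For \(k=\Cx\) and large \(n\), this is optimal up to a factor depending only on \(p\) and \(h\).
\end{thm}

When the hypothesis concerns only divisibility by powers of \(p\), one more argument gives the exact answer.

\begin{thm}[see (\ref{th:div}) and (\ref{ex:torus})]
\label{D}
Write \(n=(p-1)m+b\) with \(0\le b\le p-2\).
If \([X]\notin p^{c+1}\Ll\), then \(G\) acts through a subgroup of \(\GL_N(k(\zeta_p))\), where \(N=p^c(p^m+b)\) if \(m\ge 1\), and \(N=p^cn\) if \(m=0\).
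For \(k=\Qq(\zeta_{p^2})\) this is optimal for all \(n\) and \(c\).
\end{thm}

Under the hypotheses of Theorems~\ref{C} and~\ref{D}, the bounds that follow from \cite{Hau} are \(n\,p^{\lfloor n/q\rfloor}\) and \(n\,p^{c+m}\).
By the Karpenko--Merkurjev theorem \cite{KM}, all these statements can be read as upper bounds on the essential \(p\)-dimension of a \(p\)-group acting faithfully.

Two questions remain open.
We do not determine the best bound for each individual monomial; Theorem~\ref{D} shows that it is sometimes smaller than the one in Theorem~\ref{A}.
Also, the examples in Theorem~\ref{B}~(ii) with some \(h_i=0\), and those in Theorem~\ref{D} with \(c>0\), are connected but not geometrically connected, and we do not decide whether this can always be avoided.\\

As in \cite{Hau}, we twist \(X\) by a generic torsor, but we do not use configuration spaces.
Following Karpenko and Merkurjev, we attach a product \(P\) of Severi--Brauer varieties to a minimal faithful representation of \(G\).
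A degree formula, in the style of Rost and Levine--Morel \cite{LM}, lets us move the class \([X]\) to subvarieties of \(P\) of controlled dimension.
On those subvarieties we estimate the \(p\)-typical characteristic numbers, which are more divisible by \(p\) than general Chern numbers.

Monomials in the cobordism class and Landweber ideals were used in \cite{Hau-fixed} to study fixed loci of diagonalizable groups.
For abelian groups, bounds on the rank in terms of the valuation of an Euler characteristic, or of the degree of a field extension, appear in \cite{KZ} and \cite{Shukla}.

\subsection*{Outline of the paper}
In \S\ref{sect:ideals} we attach an ideal of \(\Ll\) to each projective variety.
In \S\ref{sect:SB} we study this ideal for subvarieties of products of Severi--Brauer varieties, and in \S\ref{sect:center} for generic twists.
Theorem~\ref{A} is deduced in \S\ref{sect:main}.
The examples are constructed in \S\ref{sect:sharp}, and Theorem~\ref{D} is proved in \S\ref{sect:div}.

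\section{Cobordism ideals}
\label{sect:ideals}

\subsection*{Conventions}
All fields have characteristic different from \(p\).
A variety is a quasiprojective scheme over a field, and \(\zeta_{p^a}\) is a primitive \(p^a\)-th root of unity.
We write \(\CH\) for Chow groups tensored with \(\Zp\).
These groups, and the indices of \(p\)-primary Brauer classes, are unchanged by purely inseparable extensions.

We write \(\ord\) for the \(p\)-adic valuation; for a polynomial it is the least valuation of a coefficient.
The sum of the digits of \(e\in\Nn\) in base \(p\) is \(\sigma(e)\), so that \(\ord(e!)=(e-\sigma(e))/(p-1)\).

\subsection*{The Lazard ring}
\begin{para}
Let \(\Hh=\Zp[\lambda_2,\lambda_3,\dots]\), where \(\deg\lambda_i=i-1\), and set \(\lambda_1=1\).
Let \(E\) and \(E_p\) be the compositional inverses of \(\sum_i\lambda_ix^i\) and \(\sum_h\lambda_{p^h}x^{p^h}\).
If \(Y\) is smooth and projective, and \(x_j\) are the Chern roots of its tangent bundle, then
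\[
[Y]=\deg\prod_j\frac{x_j}{E(x_j)}\in\Hh .
\]
The number \(\ord[Y]\) is the least valuation of a Chern number of \(Y\).
These classes span the subring \(\Ll\subset\Hh\), and \([\Pp^n]=(n+1)\lambda_{n+1}\).
\end{para}

\begin{para}
\label{p:generators}
We recall three facts from \cite[Appendix~A2]{Rav}.
By Cartier's theorem, the series \(\theta=E_p\circ E^{-1}=\sum_i\theta_ix^i\) has coefficients in \(\Ll\).
Hazewinkel's elements \(v_h\), defined for \(h\ge 1\) by \(p\lambda_{p^h}=\sum_{0\le i<h}\lambda_{p^i}v_{h-i}^{p^i}\), lie in \(\Ll\).
By Lazard's theorem, \(\Ll\) is the polynomial ring on the \(v_h\) and on homogeneous elements \(\ell_i\), for \(i+1\) not a power of \(p\), with \(\ell_i\) a unit multiple of \(\lambda_{i+1}\) modulo decomposables.
We fix any such \(\ell_i\).

Let \(w_h=v_h/p\).
The recursion shows that \(w_h\in\Hh\), that \(w_h\equiv\lambda_{p^h} \bmod p\Hh\), and that \(\Zp[w_1,w_2,\dots]=\Zp[\lambda_p,\lambda_{p^2},\dots]\).
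Hence \(\Hh\) is the polynomial ring on the \(w_h\) (\(h\ge1\)) and the \(\ell_i\), and
\[
\BP:=\Zp[v_1,v_2,\dots]=\Ll\cap\Zp[\lambda_p,\lambda_{p^2},\dots].
\]
We denote by \(I\) the ideal \((v_0,v_1,\dots)\) of \(\Ll\).
\end{para}

\begin{para}
\label{p:weight}
A \emph{\(v\)-monomial} is a product \(\nu=v_{h_1}\cdots v_{h_c}\) with \(h_i\ge0\).
Its \emph{weight} is \(|\nu|=c\), and the \(\ell_i\) are given weight zero.
By (\ref{p:generators}), the valuation in \(\Hh\) of an element of \(\Ll\) is the least weight of a monomial occurring in it.
Note also that a monomial occurring in \(\sum_i x_iy_i\) is divisible, for some \(i\), by the product of a monomial occurring in \(x_i\) and one occurring in \(y_i\).
\end{para}

\subsection*{Algebraic cobordism}
\begin{para}
\label{p:Omega}
Let \(S\) be a projective variety over a field \(F\).
We denote by \(\Omega(S)\) the algebraic cobordism of \(S\) over the perfect closure of \(F\), tensored with \(\Zp\) and graded by dimension.
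In characteristic zero this is the theory of \cite{LM}.
In positive characteristic it is the part of bidegree \((2*,*)\) of the Borel--Moore homology of \(\mathrm{MGL}\), see \cite{Lev}.
We use the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are pushforwards, \(\Omega(\Spec F)=\Ll\), and \(\Omega(S)\) is a graded \(\Ll\)-module vanishing in negative degrees.
We write \(\deg\colon\Omega(S)\to\Ll\) for the pushforward to the point.
\item There is an isomorphism \(\Omega(S)/\Ll_{>0}\Omega(S)\simeq\CH(S)\).
It respects pushforwards, and for smooth \(S\) also products and Chern classes.
\item For smooth \(S\), the degree of a polynomial over \(\Ll\) in Chern classes of vector bundles is computed as follows.
Replace each Chern root by \(E(z)\), where \(z\) is the corresponding root in \(\CH\), multiply by \(\prod_jx_j/E(x_j)\), and take the degree in \(\CH(S)\otimes\Hh\).
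\end{enumerate}
Property (c) is the Riemann--Roch theorem \cite{Pan}.
In characteristic zero, (a) and (b) are in \cite[Theorems~1.2.18 and~1.2.19]{LM}.

In positive characteristic they follow from \cite{Hoy}, in this way.
Let \(M=\mathrm{MGL}_{(p)}\), and let \(M^{(j)}\) be its quotient by the first \(j\) polynomial generators of the Lazard ring.
The colimit of the \(M^{(j)}\) is \(H\Zp\) by \cite[Theorem~7.12]{Hoy}.
By \cite[\S8]{Hoy} we have \(M_{2*,*}=\Ll\), and the spectral sequence from motivic cohomology gives \(M^{a,b}(U)=0\) for smooth \(U\) when \(a>2b\) or \(a=2b>2\dim U\).
Stratifying \(S\), we see that the Borel--Moore group \(M_{a,b}(S)\) vanishes when \(a<2b\) or \(a=2b<0\).
The cofiber sequences defining \(M^{(j)}\) now show inductively that \(M^{(j)}_{a,b}(S)=0\) for \(a<2b\), and that \(M^{(j)}_{2*,*}(S)\) is the quotient of \(\Omega(S)\) by the first \(j\) generators.
Passing to the colimit gives (b).
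\end{para}

\begin{para}
\label{p:Nakayama}
By (a) and (b), homogeneous elements of \(\Omega(S)\) whose images generate \(\CH(S)\) generate the \(\Ll\)-module \(\Omega(S)\).
Over a perfect field, \(\CH_e(S)\) is generated by the pushforwards of the fundamental classes of smooth projective varieties of dimension \(e\) mapping to \(S\).
This follows from Gabber's theorem on alterations of degree prime to \(p\) \cite[Theorem~2.1]{IT}.
\end{para}

\begin{para}
\label{p:u}
Let \(Y\) be smooth, projective and equidimensional.
Let \(L_1,\dots,L_r\) be line bundles on \(Y\), with first Chern classes \(\xi_i\in\CH^1(Y)\), and let \(\alpha\in\Nn^r\).
Write \(y_j\) for the Chern roots of the tangent bundle in \(\Omega\).
The homogeneous element
\[
\prod_i\theta(c_1(L_i))^{\alpha_i}\prod_j\frac{y_j}{\theta(y_j)}\in\Omega(Y)
\]
lifts \(\prod_i\xi_i^{\alpha_i}\in\CH(Y)\).
By (c), its degree is
\[
u(Y,\alpha)=\deg\Big(\prod_iE_p(\xi_i)^{\alpha_i}\prod_j\frac{x_j}{E_p(x_j)}\Big).
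\]
By (\ref{p:generators}) this is an element of \(\BP\), homogeneous of degree \(\dim Y-|\alpha|\), where \(|\alpha|=\sum\alpha_i\).
\end{para}

\begin{para}
\label{p:J}
For a projective variety \(S\), let \(J(S)\subset\Ll\) be the image of \(\deg\colon\Omega(S)\to\Ll\).
It is a homogeneous ideal, and \(J(S)\subset J(S_1)\) if there is a morphism \(S\to S_1\).
By (\ref{p:Nakayama}) and (\ref{p:u}), it is generated by the elements \(u(Y,0)\in\BP\), for \(Y\) smooth projective mapping to \(S\) over the perfect closure.
In particular, if all closed points of \(S\) have degree divisible by \(p^i\), then \(J(S)\subset p^i\Hh\).
\end{para}

\begin{lemma}
\label{lemm:degree}
Let \(f\colon S\to S_1\) be a morphism of projective varieties, and \(S_0\subset S\) a closed subvariety.
If \(f_*\CH(S)\subset f_*\CH(S_0)+p\CH(S_1)\), then \(J(S)\subset J(S_0)+I\cdot J(S_1)\).
\end{lemma}
\begin{proof}
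Let \(\mathfrak m=(p,\Ll_{>0})\).
By (b) we have \(f_*\Omega(S)\subset f_*\Omega(S_0)+\mathfrak m\,\Omega(S_1)\), hence \(J(S)\subset J(S_0)+\mathfrak mJ(S_1)\).
Apply the morphism of \(\BP\)-algebras \(\varepsilon\colon\Ll\to\BP\) which kills the \(\ell_i\).
We have \(\varepsilon(\mathfrak m)\subset I\).
Each of the three ideals \(J\) is generated by elements of \(\BP\), so it contains \(\varepsilon(J)\) and is generated by it.
The claim follows.
\end{proof}

\section{Products of Severi--Brauer varieties}
\label{sect:SB}

\begin{para}
\label{p:SB}
Let \(P_1,\dots,P_r\) be Severi--Brauer varieties over a field \(K\), with \(p\)-torsion Brauer classes \(\beta_1,\dots,\beta_r\), and let \(P=\prod_iP_i\).
In this section we assume given \(s_1,\dots,s_r\in\Nn\) such that
\begin{equation}
\label{eq:index}
p^{s_i}\text{ divides }\ind(a_1\beta_1+\dots+a_r\beta_r)\text{ whenever }a_i\text{ is prime to }p.
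\end{equation}
Let \(F\) be a purely transcendental extension of \(K(P)\).
Over any field splitting \(P_i\), let \(L_i\) be the line bundle \(\Oc(1)\) on \(P_i\), and \(\xi_i\) its first Chern class.
\end{para}

\begin{para}
\label{p:chi}
Let \(Y\) be a projective \(K\)-variety mapping to \(P\).
Then \(\chi(Y_{\overline K},\bigotimes_iL_i^{a_i})\) is divisible by the index of \(\beta=\sum a_i\beta_i\).
Indeed \(\bigotimes_iL_i^{a_i}\) is a sheaf on \(Y\) twisted by \(\pm\beta\), so its cohomology groups are twisted vector spaces, whose dimensions are multiples of \(\ind\beta\).
\end{para}

The next lemma rests on the denominators of the Todd class, in the spirit of \cite{Hau-int}.

\begin{lemma}
\label{lemm:SB}
Let \(R\) be a Severi--Brauer variety whose index is divisible by \(p^s\), and let \(z\in\CH_e(R)\).
Over an algebraic closure, let \(\xi\) be the hyperplane class.
Then
\[
\ord\deg(\xi^ez)\ge s-\frac{\sigma(e)}{p-1}.
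\]
\end{lemma}
\begin{proof}
The claim is equivalent to \(\ord(\deg(\xi^ez)/e!)\ge s-e/(p-1)\), which we prove by induction on \(e\).
We may assume that the field is perfect and, by (\ref{p:Nakayama}), that \(z\) comes from a smooth projective \(Y\to R\) of dimension \(e\).
By the Hirzebruch--Riemann--Roch formula,
\[
\chi(\overline Y,\Oc(1))=\frac{\deg\xi^e}{e!}+\sum_{i<e}\frac{\deg(\xi^i\td_{e-i}(Y))}{i!}.
\]
The left-hand side is divisible by \(p^s\), as in (\ref{p:chi}).
The class \(p^{\lfloor(e-i)/(p-1)\rfloor}\td_{e-i}(Y)\) is a polynomial over \(\Zp\) in the Chern classes of \(Y\), so it pushes forward to an element of \(\CH_i(R)\).
By induction, the term of index \(i\) has valuation at least \(s-i/(p-1)-(e-i)/(p-1)=s-e/(p-1)\).
The same bound therefore holds for the remaining term.
\end{proof}

\begin{lemma}
\label{lemm:series}
For \(a,e\in\Nn\), the coefficient \(\gamma_e\) of \(x^e\) in \(E_p(x)^a\) satisfies
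\[
\ord\gamma_e\ge\frac{\sigma(e)-\sigma(a)}{p-1}.
\]
\end{lemma}
\begin{proof}
Adjoin an element \(\pi\) with \(\pi^{p-1}=p\).
A Hurwitz series is a series \(\sum_ib_it^i/i!\) with \(b_i\in\Hh[\pi]\).
If \(f=t+\cdots\) is a Hurwitz series, then so are its compositional inverse and its divided powers \(f^a/a!\), by Fa\`a di Bruno's formula.

Since \(\pi^{p^h-1}\) is a unit multiple of \((p^h)!\), the series \(\pi E_p^{-1}(t/\pi)=\sum_h\lambda_{p^h}\pi^{1-p^h}t^{p^h}\) is a Hurwitz series.
Hence so is \(\pi^aE_p(t/\pi)^a/a!\).
This means that \(\gamma_e\pi^a/a!\) is a multiple of \(\pi^e/e!\).
Finally \(\ord(\pi^e/e!)=\sigma(e)/(p-1)\).
\end{proof}

The terms \(\sigma(e)\) in the two lemmas cancel, which gives the second part of the next statement.

\begin{proposition}
\label{prop:SB}
Let \(S\subset P\) be a closed subvariety.
\begin{enumerate}[label=(\roman*)]
\item The ideal \(J(S_F)\) is generated by the elements \(u(Y,\alpha)\) formed with \(L_1,\dots,L_r\).
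Here \(\alpha\in\Nn^r\), and \(Y\) runs over the connected smooth projective varieties over the perfect closure of \(K\) which map to \(S\) and satisfy \(\dim Y\le\dim S\).
\item If \(\ord u(Y,\alpha)\le c\), then \(p^{s_i}\le p^c(\alpha_i+1)\) for every \(i\).
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that \(K\) is perfect.

(i): The first projection \(P_i\times P_i\to P_i\) has a section, so it is the projective bundle of a vector bundle.
Its tautological line bundle restricts to a power of \(L_i\) on \((P_i)_F\).
By base change, \(S\times P\to S\) is a product of projective bundles.
The pullback \(\CH(S\times P)\to\CH(S_F)\) is surjective.
So by the projective bundle theorem, \(\CH(S_F)\) is generated by the classes \(z_F\prod_i\xi_i^{\alpha_i}\) with \(z\in\CH(S)\).
We conclude using (\ref{p:Nakayama}) and (\ref{p:u}).

(ii): Let \(K_i\) be the function field of \(\prod_{j\ne i}P_j\).
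By the index reduction formula of \cite{SV}, the index of \(\beta_i\) over \(K_i\) is the gcd of the indices of the classes \(\beta_i+\sum_{j\ne i}a_j\beta_j\).
It is thus divisible by \(p^{s_i}\).
The bundles \(L_j\) with \(j\ne i\) are defined over \(K_i\), so
\[
z=\prod_{j\ne i}E_p(\xi_j)^{\alpha_j}\prod_l\frac{x_l}{E_p(x_l)}
\]
is an element of \(\CH(Y_{K_i})\otimes\Hh\).
Let \(z_e\) be its component of dimension \(e\).
Then \(u(Y,\alpha)=\sum_e\gamma_e\deg(\xi_i^ez_e)\), where \(\gamma_e\) is the coefficient of \(x^e\) in \(E_p(x)^{\alpha_i}\).
Push \(z_e\) forward to \((P_i)_{K_i}\), and apply (\ref{lemm:SB}) and (\ref{lemm:series}).
This gives
\[
c\ge\ord u(Y,\alpha)\ge s_i-\frac{\sigma(\alpha_i)}{p-1}.
\]
For \(t\in\Nn\), the least integer with digit sum at least \((p-1)t\) is \(p^t-1\).
Hence \(\alpha_i+1\ge p^{s_i-c}\).
\end{proof}

\section{The action of the center}
\label{sect:center}
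In this section \(\zeta_p\in k\), and \(G\) is a nontrivial finite \(p\)-group.

\begin{para}
\label{p:KM}
We recall the setting of \cite{KM}.
Let \(C\simeq(\Zz/p)^r\) be the \(p\)-torsion subgroup of the center of \(G\).
For a character \(\chi\) of \(C\), let \(d(\chi)\) be the least dimension of a nonzero representation of \(G\) over \(k\) on which \(C\) acts through \(\chi\).
This is a power of \(p\).

Choose a basis \(\chi_1,\dots,\chi_r\) of the character group which minimizes \(\sum d(\chi_i)\).
Let \(V_i\) be corresponding representations, of dimension \(d(\chi_i)=p^{s_i}\).
Every nontrivial normal subgroup of \(G\) meets \(C\) nontrivially, so \(V=\bigoplus V_i\) is faithful.
We will bound
\[
N(G)=\dim V=p^{s_1}+\dots+p^{s_r}.
\]

Let \(V_0\) be a faithful representation of \(G/C\).
Let \(K=k(V_0)^G\), and let \(T=\Spec k(V_0)\) be the generic \(G/C\)-torsor over \(K\).
We write \(\tw W=(W\times T)/G\) for the twist of a \(G/C\)-variety \(W\).
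Let \(\partial_T\in H^2(K,C)\) be the obstruction to lifting \(T\) to a \(G\)-torsor.
By \cite[Theorem~4.4 and Remark~4.5]{KM}, the Brauer class \(\chi(\partial_T)\) has index \(d(\chi)\), for every \(\chi\).

The Severi--Brauer variety \(P_i=\tw{\Pp(V_i)}\) has class \(\beta_i=\chi_i(\partial_T)\), up to a sign which plays no role.
If \(a_i\) is prime to \(p\), then \(\sum_ja_j\chi_j\) can replace \(\chi_i\) in the basis.
So minimality gives \eqref{eq:index}.
\end{para}

\begin{para}
\label{p:twist}
Let \(F=k(V\oplus V_0)^G\).
This is the function field of \((\prod_i(V_i\smallsetminus0)\times T)/G\), which is a torsor over \(P=\prod_i P_i\) under the split torus \(\Gm^r/C\).
So \(F\) is purely transcendental over \(K(P)\), and we are in the situation of (\ref{p:SB}).

For a \(G\)-variety \(W\), let \(W'\) be the \(F\)-variety obtained by twisting with the \(G\)-torsor \(\Spec k(V\oplus V_0)\).
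If \(C\) acts trivially on \(W\), then \(W'=(\tw W)_F\).
If \(W\) is smooth and projective, then \([W]=[W']\in J(W')\).
The pullback \(\CH_G(W)\to\CH(W')\) from the equivariant Chow group of \cite{EG} is surjective, by homotopy invariance and localization (compare \cite[\S1]{Hau}).
\end{para}

\begin{lemma}
\label{lemm:Z}
Let \(W\) be a projective \(G\)-variety, and \(Z\subset C\) a subgroup of order \(p\).
Then
\[
J(W')\subset J((W^Z)')+I\cdot J((W/Z)').
\]
\end{lemma}
\begin{proof}
The group \(Z\) acts freely on \(U=W\smallsetminus W^Z\).
So the stacks \([U/G]\) and \([(U/Z)/(G/Z)]\) coincide, and the composite of pullbacks
\[
\CH_{G/Z}(U/Z)\to\CH_G(U/Z)\to\CH_G(U)
\]
is bijective.
By (\ref{p:twist}), the pullback along \(U'\to(U/Z)'\) is therefore surjective.
This morphism is finite \'etale of degree \(p\), so its pushforward has image in \(p\CH((U/Z)')\).

Since \(p\) is invertible in \(k\), the morphism \(W^Z\to W/Z\) is a closed immersion, with complement \(U/Z\).
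By the localization sequence, (\ref{lemm:degree}) applies to \(W'\to(W/Z)'\) and the subvariety \((W^Z)'\).
\end{proof}

For the rest of this section, \(X\) is a smooth projective \(k\)-variety of pure dimension \(n\) with a generically free \(G\)-action.
Let \(Q_j\subset X/C\) be the reduced closed subvariety whose geometric points are the \(C\)-orbits with at most \(p^j\) elements.
The use of the tangent representation in the next proof is related to the genericity theorem of \cite{BRV}.

\begin{lemma}
\label{lemm:point}
For every point \(\eta\) of \(Q_j'\), there is a closed subvariety \(S\subset P\) of dimension at most \(n-r+j\) which has a point over the residue field \(\kappa(\eta)\).
\end{lemma}
\begin{proof}
Let \(L\) be the residue field of the image of \(\eta\) in \(\tw{(X/C)}=(X\times T)/G\).
Let \(O\subset X\times T\) be the reduced fiber over that image.
The group \(G\) acts transitively on the geometric points of the finite \(L\)-scheme \(O\).
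The stabilizers lie in the central subgroup \(C\), so they all equal one subgroup \(D\), of rank \(\delta\ge r-j\).
As \(|G|\) is invertible, we have \(O/G=\Spec L\).
Thus \(O\) is a \(G/D\)-torsor over \(L\), and \(O/C=T_L\).

Let \(\partial_O\in H^2(L,D)\) be the obstruction to lifting \(O\) to a \(G\)-torsor.
It maps to \((\partial_T)_L\) in \(H^2(L,C)\), and \(D\) is a direct factor of \(C\).
So an extension \(L'/L\) kills \(\partial_O\) if and only if \(P(L')\ne\varnothing\).

The pullback to \(O\) of the tangent bundle of \(X\) decomposes under \(D\) into \(G\)-equivariant eigenbundles \(N_\psi\), of ranks \(n_\psi\).
The fixed locus \(X^D\) is smooth, and its tangent bundle pulls back to \(N_0\).
Since \(O\subset X^D\times T\), we get \(\trdeg_KL\le n_0\).
An element of \(D\) acting trivially on all \(N_\psi\) fixes a component of \(X\) pointwise, hence is trivial.
So there is a basis \(\psi_1,\dots,\psi_\delta\) of the character group of \(D\) with all \(n_{\psi_l}>0\).

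The quotient \(\Pp(N_{\psi_l})/G\) is a Severi--Brauer variety over \(L\), of dimension \(n_{\psi_l}-1\) and class \(\pm\psi_l(\partial_O)\).
Let \(R\) be the product of these \(\delta\) varieties.
Then \(R\) and \(P\) have points over the same extensions of \(L\).
Since \(\kappa(\eta)\supset K(P)\), there is an \(L\)-morphism \(\Spec\kappa(\eta)\to R\).
The residue field \(L'\subset\kappa(\eta)\) of its image satisfies
\[
\trdeg_KL'\le n_0+\sum_{l=1}^\delta(n_{\psi_l}-1)\le n-\delta\le n-r+j.
\]
As \(R(L')\neq\varnothing\), the variety \(P\) has an \(L'\)-point.
Take for \(S\) the closure of its image.
\end{proof}

\begin{proposition}
\label{prop:center}
We have
\[
J(X')\subset\sum_{j=0}^r\ \sum_{S}I^j\cdot J(S_F),
\]
where \(S\) runs over the closed subvarieties of \(P\) of dimension at most \(n-r+j\).
\end{proposition}
\begin{proof}
Write \(C=Z_1\times\dots\times Z_r\), and apply (\ref{lemm:Z}) with \(Z_1,\dots,Z_r\) in turn.
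We find that \(J(X')\) is contained in a sum of ideals \(I^jJ(W_r')\).
Here \(W_0=X\), each \(W_i\) is either \((W_{i-1})^{Z_i}\) or \(W_{i-1}/Z_i\), and \(j\) is the number of quotients taken.
Let \(B\) be the product of those \(j\) groups \(Z_i\).
A geometric point of \(W_r\) is a \(B\)-orbit in \(X\) which is stable under every \(Z_i\), hence a \(C\)-orbit with at most \(p^j\) elements.
So \((W_r)_{\mathrm{red}}\) maps equivariantly to \(Q_j\), and \(J(X')\subset\sum_jI^jJ(Q_j')\).

By (\ref{lemm:point}), every point of \(Q'_j\) lifts to a point of some \(Q_j'\times S_F\) with the same residue field, where \(\dim S\le n-r+j\).
So the images of the groups \(\CH(Q_j'\times S_F)\) generate \(\CH(Q_j')\).
By (\ref{p:Nakayama}) we obtain \(J(Q_j')\subset\sum_SJ(Q_j'\times S_F)\subset\sum_SJ(S_F)\).
\end{proof}

\section{The embedding theorem}
\label{sect:main}

\begin{proposition}
\label{prop:key}
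In the situation of \S\ref{sect:center}, let \(\mu=v_{h_1}\cdots v_{h_c}\) be a \(v\)-monomial with \(\rho=n-\deg\mu\ge0\), and let \(h=\max\{0,h_1,\dots,h_c\}\).
Assume that \(\mu'\ell\) occurs in some element of \(J(X')\), where \(\mu'\) divides \(\mu\) and \(\ell\) is a monomial in the \(\ell_i\).
Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item \(\mu'=\mu\) and \(N(G)\le p^c\rho\);
\item \(N(G)\le p^{c-1}(\rho+p^h)\).
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{prop:center}), (\ref{prop:SB}.i) and (\ref{p:weight}), the monomial \(\mu'\) is divisible by a product \(\nu\nu'\) of \(v\)-monomials, where \(\nu\) occurs in some \(u(Y,\alpha)\) with \(\dim Y\le n-r+|\nu'|\).
Then \(\ord u(Y,\alpha)\le|\nu|\) and \(\deg\nu=\dim Y-|\alpha|\).
Summing the inequalities of (\ref{prop:SB}.ii) gives
\[
N(G)\le p^{|\nu|}(|\alpha|+r)\le p^{|\nu|}(n-\deg\nu+|\nu'|).
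\]
Let \(t=c-|\nu|\), so that \(|\nu'|\le t\).
If \(t=0\), then \(\nu=\mu'=\mu\), and (i) holds.
If \(t\ge1\), then \(n-\deg\nu\le\rho+t(p^h-1)\).
Hence \(N(G)\le p^{c-t}(\rho+tp^h)\), and (ii) follows because \(t\le p^{t-1}\).
\end{proof}

\begin{theorem}
\label{th:main}
Let a finite \(p\)-group \(G\) act faithfully on a smooth, projective, connected \(k\)-variety \(X\) of positive dimension.
Assume that \(v_{h_1}\cdots v_{h_c}\ell\) occurs in \([X]\), where \(\ell\) is a monomial of degree \(\rho\) in the \(\ell_i\), and let \(h=\max\{0,h_1,\dots,h_c\}\).
Then \(G\) has a faithful representation over \(k(\zeta_p)\) of dimension at most \(\max\{p^c\rho,\,p^{c-1}(\rho+p^h)\}\).
\end{theorem}
\begin{proof}
We may assume that \(G\ne1\).
Since \(X\) is integral, the fixed locus of each nontrivial element is nowhere dense, so the action is generically free.
It remains so over \(k(\zeta_p)\), and the cobordism class does not change.
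Now apply (\ref{prop:key}) to \([X]\in J(X')\).
\end{proof}

\begin{corollary}
\label{cor:Landweber}
Let \(G\) act faithfully on a smooth, projective, connected \(k\)-variety \(X\) of dimension \(n>0\).
Let \(h\ge1\) and \(q=p^h-1\).
If \([X]\notin I_h\), then the \(p\)-group \(G\) embeds in \(\GL_N(k(\zeta_p))\) for \(N=qp^{\lfloor n/q\rfloor}\).
\end{corollary}
\begin{proof}
Let \(m=\lfloor n/q\rfloor\).
Some monomial \(v_{h_1}\cdots v_{h_c}\ell\) with all \(h_i\ge h\) occurs in \([X]\).
We have \(c\le m\) and \(\rho\le n-cq<(m-c+1)q\le p^{m-c}q\).
For \(c=0\) the bound of (\ref{th:main}) is \(\rho\), and we are done.
For \(c\ge1\) we also have
\[
\rho+p^{\max h_i}\le n+1-(c-1)q\le(m-c+2)q\le p^{m-c+1}q.\qedhere
\]
\end{proof}

\section{Constructing extremal actions}
\label{sect:sharp}

\subsection*{Projective spaces}
The numbers in the next statement appear in Meyer and Reichstein's computation of the essential \(p\)-dimension of the normalizer of a maximal torus in \(\PGL_{n+1}\) \cite{MR}.
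The lower bound follows their method of counting orbits of characters.

\begin{proposition}
\label{prop:Pn}
Let \(n\ge1\), and write \(n+1=p^ta\) with \(a\) prime to \(p\).
Set \(N=p^{2t}(a-1)\) if \(a>1\), and \(N=p^{2t-1}\) if \(a=1\).
Then (\ref{th:main}) gives the bound \(N\) for some monomial occurring in \([\Pp^n]\), and some finite \(p\)-subgroup of \(\PGL_{n+1}(\Cx)\) has no faithful representation of smaller dimension.
\end{proposition}
\begin{proof}
From \(E^{-1}=E_p^{-1}\circ\theta\) we get, with \(w_0=1\),
\[
\lambda_{n+1}\equiv\sum_{h=0}^tw_h\,(\theta_{p^{t-h}a})^{p^h}\mod p\Hh.
\]
Modulo \(p\Hh\), each \(\theta_i\in\Ll\) is a polynomial in the \(\ell_j\).
For \(i=a\) it is nonzero, since \(\theta_1=1\), and \(\theta_a\equiv\lambda_a\) modulo decomposables when \(a>1\).
So some monomial \(w_t\ell\), with \(\deg\ell=p^t(a-1)\), has a unit coefficient in \(\lambda_{n+1}\).
Therefore \(v_0^{t-1}v_t\ell\) (or \(\ell\), if \(t=0\)) occurs in \([\Pp^n]=p^ta\lambda_{n+1}\).
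The resulting bound is \(N\).

Let \(A=\mu_{p^2}^{n+1}/\mu_{p^2}\) act diagonally on \(\Pp^n\).
Its characters are the vectors in \((\Zz/p^2)^{n+1}\) with sum zero.
The characters appearing in a faithful representation of \(A\) generate this group.

Assume that \(a>1\).
Split the coordinates into \(a\) blocks of size \(p^t\), and let \(G=A\rtimes(\Zz/p^t)^a\), where each factor permutes one block cyclically.
The vector of block sums of a character is constant on \(G\)-orbits.
So a faithful representation involves at least \(a-1\) orbits for which this vector is nonzero modulo \(p\).
A character in such an orbit has at least two block sums prime to \(p\), and no nontrivial rotation of one of these blocks fixes it.
So each of these orbits has at least \(p^{2t}\) elements.

Assume that \(a=1\).
Use \(p\) blocks of size \(p^{t-1}\), and let \(G=A\rtimes(\Zz/p^{t-1}\wr\Zz/p)\).
A faithful representation involves a character whose vector of block sums is nonzero modulo \(p\).
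This vector is not constant, because its \(p\) entries add up to zero modulo \(p^2\).
So the orbit has at least \(p\cdot p^{2(t-1)}\) elements.
\end{proof}

\subsection*{Towers of Fermat hypersurfaces}
Let \(k\) be a field of characteristic zero containing \(\zeta=\zeta_p\).
We build a tower of hypersurfaces, each of which divides the index of a Brauer class by \(p\).
For \(p=2\) this is the index reduction by quadrics of \cite{Mer}.

\begin{para}
\label{p:frame}
Let \(U=(k^p)^{\otimes s}\), with \(s\ge1\).
Let \(G\subset\GL(U)\) be generated by the cyclic shift and by \(\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})\) in each factor.
This is an extraspecial group with center \(C=\mu_p\).
Its irreducible representations over \(\overline k\) which are nontrivial on \(C\) have dimension \(p^s\).
Thus \(N(G)=p^s\), and no faithful representation is smaller.

Let \(L/k\) be a field extension with an action of \(G/C\), and let \(\Ec\subset U\otimes L\) be a \(G\)-stable \(L\)-subspace of dimension \(p^t\).
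A \emph{frame} of \(\Ec\) is a subgroup \(\Lambda\simeq\Fp^{2t}\) of \(\GL(\Ec)/L^\times\), fixed pointwise by \(G\), on which the commutator pairing is nondegenerate.
For instance \(G/C\) is a frame of \(U\).
\end{para}

\begin{lemma}
\label{lemm:step}
Assume that \(\Ec\) has a frame, and let \(2\le q\le2t\).
Then there is a smooth hypersurface \(H\subset\Pp^q_L\) of degree \(p\), with a semilinear \(G/C\)-action, such that \(\Ec\otimes L(H)\) contains a \(G\)-stable subspace of dimension \(p^{t-1}\) having a frame.
\end{lemma}
\begin{proof}
The alternating matrix of size \(2t\) with all entries above the diagonal equal to \(1\) has Pfaffian \(1\).
So we can lift independent elements of \(\Lambda\) to \(e_1,\dots,e_q\in\GL(\Ec)\) with \(e_ie_j=\zeta e_je_i\) for \(i<j\).
Let \(a_i=e_i^p\in L^\times\).
The group \(G\) stabilizes each line \(Le_i\), so \(G/C\) acts on
\[
H=\Big\{x_0^p=\sum_{i=1}^qa_ix_i^p\Big\}\subset\Pp\Big(L\oplus\bigoplus_iLe_i\Big).
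\]
Over \(L(H)\), replace each \(e_i\) by \((x_i/x_0)e_i\), which is \(G\)-invariant, and let \(f_i=e_1+\dots+e_i\).
The relation \(xy=\zeta yx\) implies \((x+y)^p=x^p+y^p\).
Hence \(f_i^p=e_1^p+\dots+e_i^p\) is a nonzero scalar, and \(f_q^p=1\).

We claim that for each \(i\), some frame of \(\Ec\otimes L(H)\) contains \(f_i,e_{i+1},\dots,e_q\).
This is clear for \(i=1\).
Given such a frame with \(i<q\), let \(g=f_i^{-1}e_{i+1}\), and let \(g^\perp\) be its orthogonal in the frame.
Then \(g^\perp\) contains \(e_{i+2},\dots,e_q\), but not \(f_i\).
The element \(f_{i+1}=f_i(1+g)\) has the same commutators with \(g^\perp\) as \(f_i\).
So \(g^\perp\) and \(f_{i+1}\) generate a frame, which proves the claim.

Thus \(f_q\) is a nontrivial element of a frame.
Another element of that frame permutes its eigenspaces cyclically.
So the \(G\)-stable subspace \(\ker(f_q-1)\) has dimension \(p^{t-1}\), and it has the frame \(f_q^\perp/\langle f_q\rangle\).
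\end{proof}

\begin{para}
\label{p:gdf}
We will use the generalized degree formula \cite[Theorem~4.4.7]{LM} in the following form.
Let \(Y\to W\) be a dominant morphism of connected smooth projective varieties in characteristic zero, with generic fiber \(H\).
Then \([Y]-[H][W]\) lies in the ideal generated by the homogeneous elements of \(J(W)\) of degree less than \(\dim W\).
\end{para}

\begin{theorem}
\label{th:sharp}
Let \(\mu=v_{h_1}\cdots v_{h_c}\) with \(0\le h_i\le h\), and let \(\rho=p^e\) with \(e\ge p^h\).
Let \(k=\Qq(\zeta_p)\); if all \(h_i\) are positive, \(k\) may be any extension of \(\Qq(\zeta_p)\).
Then there is a smooth, projective, connected \(k\)-variety \(X\) such that:
\begin{enumerate}[label=(\roman*)]
\item \(\mu\ell\) occurs in \([X]\), for some monomial \(\ell\) of degree \(\rho\) in the \(\ell_i\);
\item some finite \(p\)-group acting faithfully on \(X\) has no faithful representation over \(k\) of dimension less than \(p^c\rho\).
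\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that \(1\le h_1\le\dots\le h_c\).
Take \(G\) as in (\ref{p:frame}), with \(s=e+c\).
Apply (\ref{lemm:step}) successively with \(q=p^{h_1},\dots,p^{h_c}\), and use equivariant resolution of singularities and of indeterminacies.
We obtain smooth, projective, geometrically connected \(G/C\)-varieties
\[
W=W_c\to\dots\to W_1\to W_0=\Spec k,
\]
and \(G\)-stable subbundles \(\Ec_i\subset U\otimes\Oc_{W_i}\) of rank \(p^{s-i}\).
The subspace \(\ker(f_q-1)\) extends to a subbundle over the whole hypersurface \(H\) of (\ref{lemm:step}).
Indeed, in the original notation, the matrix \(x_0-\sum x_ie_i\) of linear forms on \(\Pp^q\) has a cokernel of projective dimension one which is killed by the equation of \(H\).
This cokernel is locally free on the smooth variety \(H\), so the matrix has constant rank there.
We may thus perform the resolutions away from the generic fibers.
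The generic fiber of \(W_i\to W_{i-1}\) is then a smooth hypersurface \(H_i\) of degree \(p\) and dimension \(p^{h_i}-1\).

Let \(X=\Pp_W(\Ec_c\oplus1)\).
The center of \(G\) acts nontrivially on \(X\), so the action is faithful.
Since \(p^s=p^c\rho\), this gives (ii).

We show by induction that \(\mu_i=v_{h_1}\cdots v_{h_i}\) occurs in \([W_i]\).
The additive Chern number of \(H_i\) is \(p(d+2-p^d)\), where \(d=p^{h_i}-1\).
It is not divisible by \(p^2\), so \(v_{h_i}\) occurs in \([H_i]\).
The variety \(\tw{W_{i-1}}\) maps to the twisted Grassmannian of subspaces of dimension \(p^{s-i+1}\) in \(U\).
The corresponding algebra has index \(p^s\), so the closed points of \(\tw{W_{i-1}}\) have degree divisible by \(p^{i-1}\).
By (\ref{p:J}) and (\ref{p:weight}), the monomials occurring in elements of \(J(\tw{W_{i-1}})\) have weight at least \(i-1\).

Because \(h_i\) is the largest index in \(\mu_i\), a divisor of \(\mu_i\) of weight at least \(i-1\) has degree at least \(\dim W_{i-1}\), with equality only for \(\mu_{i-1}\).
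Apply (\ref{p:gdf}) to \(\tw{W_i}\to\tw{W_{i-1}}\).
Modulo \(p\), the coefficient of \(\mu_i\) in \([W_i]\) is then the product of the coefficient of \(v_{h_i}\) in \([H_i]\) and that of \(\mu_{i-1}\) in \([W_{i-1}]\).
This completes the induction.

Since \(\rho>p^h\), we have \(N(G)>p^{c-1}(\rho+p^h)\).
The zero section gives \(J(W')=J(X')\).
So by (\ref{prop:key}), no monomial \(\mu'\ell'\), with \(\mu'\) a proper divisor of \(\mu\) and \(\ell'\) a monomial in the \(\ell_i\), occurs in an element of \(J(W')\).
The Chern number \(\rho+1\) of \(\Pp^\rho\) is prime to \(p\), so some monomial \(\ell\) of weight zero occurs in \([\Pp^\rho]\).
Apply (\ref{p:gdf}) to \(X'\to W'\).
Modulo \(p\), the coefficient of \(\mu\ell\) in \([X]\) is the product of the coefficient of \(\ell\) in \([\Pp^\rho]\) and that of \(\mu\) in \([W]\).
This proves (i).

It remains to pass from \(\mu\) to \(v_0^a\mu\) when \(k=\Qq(\zeta_p)\).
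Let \(k'=\Qq(\zeta_{p^{a+1}})\).
As a \(k\)-variety, \(X_{k'}\) is connected and has class \(p^a[X]\).
The subgroup of \(\GL(U\otimes k')\) generated by \(G\) and the scalar \(\zeta_{p^{a+1}}\) acts faithfully on it.
A faithful representation of this group over \(k\) contains, over \(\overline k\), an irreducible constituent with faithful central character, together with its \(p^a\) Galois conjugates.
Its dimension is thus at least \(p^{a+s}\).
\end{proof}

\begin{corollary}
\label{cor:growth}
Let \(h\ge1\) and \(q=p^h-1\).
There is a constant \(\kappa>0\), depending only on \(p\) and \(h\), with the following property.
For every large \(n\), some smooth projective connected complex variety of dimension \(n\), with class outside \(I_h\), carries a faithful action of a \(p\)-group having no faithful representation of dimension less than \(\kappa p^{n/q}\).
\end{corollary}
\begin{proof}
Let \(\rho=p^{p^h}\) and \(c=\lfloor(n-\rho-4)/q\rfloor\).
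Take \(X\) from (\ref{th:sharp}) for \(\mu=v_h^c\), so that \([X]\notin I_h\).
There is a connected smooth projective variety \(Y\) of dimension \(n-\rho-cq\ge4\) with \([Y]\notin I\).
For odd \(p\), take a power of \(\Pp^1\).
For \(p=2\), take a product of copies of \(\Pp^2\) and of the Milnor hypersurface in \(\Pp^2\times\Pp^4\).
Since \(I_h\) is prime, \([X\times Y]\notin I_h\).
The group acts faithfully on \(X\times Y\), and \(p^c\rho\ge\kappa p^{n/q}\) for a suitable \(\kappa\).
\end{proof}

\section{Divisibility of the cobordism class}
\label{sect:div}

\begin{para}
\label{p:HS}
Let \(\Td\colon\Ll\to\Zp\) be the Todd genus, which sends \([Y]\) to \(\chi(Y,\Oc_Y)\).
It is obtained by specializing \(E(x)\) to \(1-\exp(-x)\).
The \(K\)-theoretic Chern numbers of \(X\) are the Todd genera of the degrees of the monomials in the Chern classes of its tangent bundle in \(\Omega(X)\).
By the Hattori--Stong theorem \cite{Hat,Sto}, if they are all divisible by \(p^{c+1}\), then \([X]\in p^{c+1}\Ll\).
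\end{para}

\begin{theorem}
\label{th:div}
Let a finite \(p\)-group \(G\) act faithfully on a smooth, projective, connected \(k\)-variety \(X\) of dimension \(n=(p-1)m+b>0\), where \(0\le b\le p-2\).
Assume that \([X]\notin p^{c+1}\Ll\).
Then \(G\) has a faithful representation over \(k(\zeta_p)\) of dimension at most \(p^c(p^m+b)\) if \(m\ge1\), and at most \(p^cn\) if \(m=0\).
\end{theorem}
\begin{proof}
As in (\ref{th:main}), we pass to the situation of \S\ref{sect:center}.
By (\ref{p:HS}), the ideal \(J(X')\) contains a homogeneous element of degree at most \(n\) whose Todd genus has valuation at most \(c\).
Expand it using (\ref{prop:center}), and in each \(v\)-monomial generating \(I^j\) separate the \(j_0\) factors \(v_0\) from the \(j_1\) others.
We find \(j_0,j_1\in\Nn\), a subvariety \(S\subset P\) with \(\dim S\le n-r+j_0+j_1\), and a homogeneous element of \(J(S_F)\), of degree at most \(n-(p-1)j_1\), whose Todd genus has valuation at most \(c'=c-j_0\).

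Let \(d\) be the least degree of a homogeneous element of \(J(S_F)\) whose Todd genus has valuation at most \(c'\).
By (\ref{prop:SB}.i), it is realized by some \(u=u(Y,\alpha)\).
As \(u\in\BP\), we have \(d=(p-1)m'\) with \(m'\le m-j_1\).
Since \(u\notin p^{c'+1}\Ll\), a monomial of weight at most \(c'+m'\) occurs in \(u\).
So (\ref{prop:SB}.ii) gives
\begin{equation}
\label{eq:large}
p^{s_i-c'-m'}\le\alpha_i+1\qquad\text{for all }i.
\end{equation}

We claim that \(s_i\le c'\) whenever \(\alpha_i\le p-2\).
Let \(y=\prod_jc_1(L_j)^{\alpha_j}\in\Omega(Y_F)\).
Both \(u-\deg y\) and \(\deg(c_1(L_i)y)\) lie in the ideal generated by the elements of \(J(S_F)\) of degree less than \(d\).
Their Todd genera are thus divisible by \(p^{c'+1}\).
Hence
\[
\Td\deg\big((1-c_1(L_i))y\big)=\chi\Big(Y_F,\ L_i^{-1}\prod_j(1-L_j^{-1})^{\alpha_j}\Big)
\]
has valuation at most \(c'\).
When we expand the product, the exponent of \(L_i\) lies between \(-(p-1)\) and \(-1\).
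So this number is divisible by \(p^{s_i}\), by (\ref{p:chi}) and \eqref{eq:index}.
This proves the claim.

Let \(f(x)=x+(p^{m'+1}-p)\lfloor x/p\rfloor\), an increasing superadditive function on \(\Nn\).
We have \(p^{s_i}\le p^{c'}f(\alpha_i+1)\) for all \(i\).
For \(\alpha_i\le p-2\) this is the claim.
Otherwise it follows from \eqref{eq:large}, because a power of \(p\) not exceeding \(\alpha_i+1\) is then at most \(p\lfloor(\alpha_i+1)/p\rfloor\).
Set \(t=m-m'\ge j_1\).
Then
\[
|\alpha|+r\le n+j_0+j_1-(p-1)m'\le b+pt+j_0,
\]
and so \(N(G)\le p^{c-j_0}f(b+pt+j_0)\).
If \(m=0\), this bound is \(p^{c-j_0}(n+j_0)\le p^cn\).
In general it is at most
\[
p^{c-j_0}f\big(b+p(t+j_0)\big)=p^{c-j_0}\big(b+(t+j_0)p^{m-t+1}\big)\le p^c(b+p^m),
\]
since \(x\le p^{x-1}\) for \(x\in\Nn\).
\end{proof}

\begin{para}
\label{ex:torus}
We show that (\ref{th:div}) is sharp over \(k=\Qq(\zeta_{p^2})\).
For \(p=2\), the torus below is the one used in \cite{DHU}.

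Let \(\tau\) be the cyclic shift of the torus \(\Theta_0=\Gm^p/\Gm\).
It fixes \(z=(1,\zeta_p,\dots,\zeta_p^{p-1})\).
There is \(y\in\Theta_0\), killed by \(p^2\), with \(\tau(y)=zy\): take \(y=(\zeta_p^{j(j-1)/2})_j\) for odd \(p\), and \(y=(1,\zeta_4)\) for \(p=2\).
Let \(\Theta\) be the product of \(\Gm^b\) with the quotient of \(\Theta_0^m\) which identifies the \(m\) copies of \(z\).
This is a split torus of dimension \(n\), on which \((\Zz/p)^m\) acts by shifts.

Let \(k'=\Qq(\zeta_{p^{c+2}})\), let \(A\) be the \(p^{c+2}\)-torsion subgroup of \(\Theta(k')\), and let \(G=A\rtimes(\Zz/p)^m\).
This group acts faithfully on \(\Theta_{k'}\), with \(A\) acting by translations.
Let \(X\) be a smooth projective equivariant model of \(\Theta_{k'}\), viewed as a \(k\)-variety.
Then \(\chi(X,\Oc_X)=[k':k]=p^c\), so \([X]\notin p^{c+1}\Ll\).

Consider a faithful representation of \(G\) over \(k\).
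The set of characters of \(A\) appearing in it over \(k'\) is stable under \((\Zz/p)^m\times\Gal(k'/k)\).
Suppose that \(m\ge1\).
The restriction of a character to the central subgroup \(\langle z\rangle\times\mu_p^b\) is constant on orbits.
So there are at least \(b+1\) orbits with nontrivial restriction, and one of them is nontrivial on \(z\).
The characters in these orbits have order \(p^{c+2}\), so \(\Gal(k'/k)\) acts freely on them.
If a character is nontrivial on \(z\), then evaluating it at the \(m\) copies of \(y\) shows that its stabilizer lies in \(\Gal(k'/k)\), hence is trivial.
The representation thus has dimension at least \(p^{c+m}+bp^c\).
For \(m=0\), the same argument gives \(np^c\).
\end{para}

\end{document}
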